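\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Growth rate and Burau eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Fried and Kolev bounds the growth rate of a braid $\alpha$,
  acting on the free group, from below by the spectral radius of its Burau
  matrix at any point of the unit circle. We prove it with one eigenvector
  and the triangle inequality. If $\lambda$ is the eigenvalue, the proof
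  exhibits a generator whose image under $\alpha^{p}$ has length at least
  $\abs{\lambda}^{p}$ for every $p \geq 0$.
\end{abstract}

\maketitle


\section{Introduction}

Consider a homeomorphism $f$ of the disk which fixes the boundary pointwise
and permutes $n$ interior points. It acts on the fundamental group $F_{n}$
of the complement of these points by an element $\alpha$ of the
\emph{braid group} $B_{n} \subset \Aut(F_{n})$. By a theorem of
Bowen~\cite{Bow1978}, the \emph{topological entropy} of $f$ is at least
$\ln \GR(\alpha)$, where $\GR(\alpha)$ is the \emph{growth rate} of word
length under iteration of $\alpha$. Cancellations make this rate difficult
to evaluate, so one looks for computable lower bounds.

Such a bound is given by the \emph{Burau matrix} $B_{\alpha}(t)$. It is
inequality~\eqref{Estimate} below, the main theorem of
Kolev~\cite[Theorem~1.1]{Kol1989}. The purpose of this note is to give a
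simpler proof, which passes through a bound on each iterate. We write $L$
for the word length in the free generators $x_{1},\dotsc,x_{n}$, and $R$
for the spectral radius.

\begin{thm}\label{Main}
  Let $\alpha \in B_{n}$, let $t$ be a complex number of modulus $1$, and
  let $\lambda$ be an eigenvalue of $B_{\alpha}(t)$. There is a generator
  $x_{k}$ such that
  \begin{equation}\label{EveryIterate}
    L\bigl((x_{k})\alpha^{p}\bigr) \geq \abs{\lambda}^{p}
    \qquad \text{for all } p \geq 0.
  \end{equation}
  In particular,
  \begin{equation}\label{Estimate}
    \GR(\alpha) \geq \sup_{\abs{t}=1} R\bigl(B_{\alpha}(t)\bigr).
  \end{equation}
\end{thm}

The idea is to extend an eigenvector, viewed as a function on the
generators, to a function on the whole of $F_{n}$. This function is
bounded by word length, and $\alpha$ multiplies it by $\lambda$.

\begin{rem}
  Inequality~\eqref{Estimate} is implicit in Fried's work on twisted
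  cohomology~\cite{Fri1986}. Band and Boyland~\cite{BB2007} relate its
  history and study its sharpness by means of cyclic covers. The simplest
  earlier proof known to us is Kolev's, which has four ingredients:
  \begin{enumerate}
    \item[(a)] a count of the monomials in the free derivatives of a
      reduced word, which bounds the Burau matrix by an occurrence matrix;
    \item[(b)] the identity $B_{\alpha\beta} = B_{\alpha}B_{\beta}$, that
      is, Fox's chain rule;
    \item[(c)] a formula for $\GR(\alpha)$ in terms of the
      submultiplicative norms of the occurrence matrices of the
      $\alpha^{p}$;
    \item[(d)] Gelfand's spectral radius formula.
  \end{enumerate}
  Here (c) and (d) disappear, along with all matrix products and norms,
  and Lemma~\ref{Length} does the work of both (a) and (b). What the two
  proofs share is the use of $\abs{t} = 1$ in a triangle inequality. Beyond
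  the definitions, we need only the fact that a complex eigenvalue has an
  eigenvector.
\end{rem}

\begin{rem}
  The devices used below are classical, and we claim only their combination
  into a proof of~\eqref{Estimate}. Derivations of free groups are due to
  Fox~\cite{Fox1953}; ours are the $1$-cocycles of twisted cohomology.
  Lemma~\ref{Length} is the standard fact that a cocycle of a unitary
  representation grows at most linearly (see for instance~\cite{CTV2007}).
  Looking at the largest coordinate of an eigenvector is familiar from the
  proof of Gershgorin's circle theorem. Finally, the passage from a null
  vector of an Alexander matrix to an affine action on $\C$ goes back to
  Burde~\cite{Bur1967} and de~Rham~\cite{dR1967}; see Inoue~\cite{Ino2014}
  for the case of rotations.
\end{rem}


\section{Braids and Burau matrices}

This section contains only definitions. The conventions are those
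of~\cite{Bir1974,Kol1989}.

\subsection{The braid group}

Automorphisms of $F_{n}$ are written on the right. The group $B_{n}$
consists of those which fix $x_{1}x_{2}\dotsm x_{n}$ and permute the
conjugacy classes of $x_{1},\dotsc,x_{n}$.

For $t \in \C^{*}$, let $\varphi_{t} \colon F_{n} \to \C^{*}$ be the
homomorphism which sends every $x_{i}$ to $t$. A conjugate of a generator
is also sent to $t$, so that
\begin{equation}\label{Invariance}
  \varphi_{t}\bigl((g)\alpha\bigr) = \varphi_{t}(g),
  \qquad g \in F_{n},\ \alpha \in B_{n}.
\end{equation}

\subsection{The Burau matrix}

Fox's \emph{free derivatives} $\partial_{j} \colon F_{n} \to \Z F_{n}$ are
defined by the rules
\begin{equation}\label{Fox}
  \partial_{j}x_{i} = \delta_{ij}, \qquad
  \partial_{j}(gh) = \partial_{j}g + g\,\partial_{j}h.
\end{equation}
Extend $\varphi_{t}$ linearly to the group ring $\Z F_{n}$. The Burau
matrix of $\alpha$, evaluated at $t$, is the $n \times n$ matrix with
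entries
\begin{equation}\label{Burau}
  B_{\alpha}(t)_{ij} = \varphi_{t}\bigl(\partial_{j}((x_{i})\alpha)\bigr).
\end{equation}


\section{Growth rate and derivations}

The length $L(g)$ is the least number of factors $x_{i}^{\pm 1}$ whose
product is $g$, and by definition
\begin{equation}\label{GrowthRate}
  \GR(\alpha) = \sup_{g \in F_{n}}\ \limsup_{p \to +\infty}
  L\bigl((g)\alpha^{p}\bigr)^{1/p}.
\end{equation}

Fix $t$ with $\abs{t} = 1$. Call a map $D \colon F_{n} \to \C$ a
\emph{derivation} if
\begin{equation}\label{Derivation}
  D(gh) = D(g) + \varphi_{t}(g)\,D(h), \qquad g,h \in F_{n}.
\end{equation}
This condition is linear in $D$.

\begin{lem}\label{Length}
  If $D$ is a derivation, then
  $\abs{D(g)} \leq L(g)\,\max_{i} \abs{D(x_{i})}$ for all $g \in F_{n}$.
\end{lem}

\begin{proof}
  Rule~\eqref{Derivation} gives $D(1) = 0$, then
  $D(x_{i}) + tD(x_{i}^{-1}) = 0$, so
  $\abs{D(x_{i}^{-1})} = \abs{D(x_{i})}$. It also gives
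  $\abs{D(gh)} \leq \abs{D(g)} + \abs{D(h)}$. Apply this, letter by letter,
  to a shortest word for $g$.
\end{proof}


\section{Proof of the main theorem}

Choose a column vector $v$ with $B_{\alpha}(t)v = \lambda v$, scaled so
that $\max_{i}\abs{v_{i}} = 1$, and an index $k$ with $\abs{v_{k}} = 1$.
Put
\begin{equation*}
  D(g) = \sum_{j=1}^{n} \varphi_{t}(\partial_{j}g)\,v_{j}.
\end{equation*}
By~\eqref{Fox}, $D$ is a derivation with $D(x_{i}) = v_{i}$, and
by~\eqref{Burau}, $D((x_{i})\alpha) = \lambda v_{i}$.

The map $g \mapsto D((g)\alpha) - \lambda D(g)$ thus vanishes on the
generators. It is a derivation by~\eqref{Invariance}, so it is zero by
Lemma~\ref{Length}:
\begin{equation}\label{Eigenfunction}
  D\bigl((g)\alpha\bigr) = \lambda D(g), \qquad g \in F_{n}.
\end{equation}
Iterating, and applying Lemma~\ref{Length} to $D$ itself, we find
\begin{equation*}
  \abs{\lambda}^{p} = \abs[\big]{D\bigl((x_{k})\alpha^{p}\bigr)}
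  \leq L\bigl((x_{k})\alpha^{p}\bigr).
\end{equation*}
This is~\eqref{EveryIterate}. Taking $g = x_{k}$ in~\eqref{GrowthRate}
gives $\GR(\alpha) \geq \abs{\lambda}$, and~\eqref{Estimate} follows since
$t$ and $\lambda$ are arbitrary. \qed

\begin{rem}
  The proof can be read in the Euclidean plane. Rule~\eqref{Derivation}
  says that $g \cdot z = \varphi_{t}(g)z + D(g)$ is an action of $F_{n}$ on
  $\C$ by isometries, in which each generator moves the origin by at most
  $1$. Equations~\eqref{Invariance} and~\eqref{Eigenfunction} say that
  $(g)\alpha \cdot (\lambda z) = \lambda\,(g \cdot z)$, so the braid is
  realized by the similarity $z \mapsto \lambda z$. Hence
  $(x_{k})\alpha^{p}$ moves the origin a distance $\abs{\lambda}^{p}$, which
  takes at least $\abs{\lambda}^{p}$ letters.
\end{rem}


\section{Examples}

\subsection{Example 1: the choice of the generator}

The braid $\alpha = \sigma_{1}\sigma_{2}^{-1} \in B_{3}$, which is the
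first example of~\cite{Kol1989}, sends $x_{1}$, $x_{2}$, $x_{3}$ to
$x_{1}x_{3}x_{1}^{-1}$, $x_{1}$, $x_{3}^{-1}x_{2}x_{3}$. With
$\lambda = (3+\sqrt{5})/2$, we have $B_{\alpha}(-1)v = \lambda v$, where
\begin{equation*}
  B_{\alpha}(-1) =
  \begin{pmatrix} 2 & 0 & -1 \\ 1 & 0 & 0 \\ 0 & -1 & 2 \end{pmatrix},
  \qquad
  v = \begin{pmatrix} 1 \\ \lambda^{-1} \\ 2-\lambda \end{pmatrix}.
\end{equation*}
The first coordinate has the largest modulus, so
$L((x_{1})\alpha^{p}) \geq \lambda^{p}$ for all $p$. The generator $x_{2}$
would not do, since $L((x_{2})\alpha) = 1$.

\subsection{Example 2: the role of the unit circle}

The braid $\sigma_{1} \in B_{2}$ sends $x_{1}$, $x_{2}$ to
$x_{1}x_{2}x_{1}^{-1}$, $x_{1}$. Its square is conjugation by $x_{1}x_{2}$,
so lengths grow at most linearly and $\GR(\sigma_{1}^{\pm 1}) = 1$. The
matrices
\begin{equation*}
  B_{\sigma_{1}}(t) = \begin{pmatrix} 1-t & t \\ 1 & 0 \end{pmatrix},
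  \qquad
  B_{\sigma_{1}^{-1}}(t) =
  \begin{pmatrix} 0 & 1 \\ t^{-1} & 1-t^{-1} \end{pmatrix}
\end{equation*}
have $-t$ and $-t^{-1}$, respectively, among their eigenvalues. Therefore
no $t \in \C^{*}$ off the unit circle can be added to the supremum
in~\eqref{Estimate}.


\end{document}
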